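\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[text={17.1cm,24.6cm},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eE}{\mathrm{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Exact scaling limit of the charge-imbalance-resolved negativity after a quench, for free fermions and spin blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
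The charge imbalance between two regions splits their entanglement negativity into sectors. For two quenches in the tight-binding chain, Parez, Bonsignori and Calabrese conjectured the ballistic limit of the associated charged moments, and they treated small imbalances in a quadratic approximation. We prove a formula for these moments that holds for all periodic, number-conserving Gaussian initial states, in any dimension and for regions of general shape. The conjectured formula is a special case. We then determine the resolved negativity at extensive imbalance, where equipartition fails at leading order. At late times after the dimer quench, the most entangled sectors have a non-zero extensive imbalance. Finally, we show that in any number-conserving Gaussian state the standard logarithmic negativity of two disjoint spin blocks, Jordan--Wigner string included, is within $\log2$ of the fermionic one. After a quench, the two also agree at leading order sector by sector.
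\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about entanglement growth in integrable systems comes from the \textit{quasiparticle picture} \cite{CC05}, in which a quench emits correlated excitations that travel ballistically. For two regions $A_1$ and $A_2$ that do not cover the whole system, a convenient entanglement measure is the \textit{negativity} \cite{VW02}, or its fermionic version \cite{SSR17}. The picture predicts that the logarithmic negativity is half the R\'enyi-$1/2$ mutual information \cite{AC19}, a relation later established at early times in local circuits \cite{BKL22}. It also gives predictions for the R\'enyi negativities \cite{MAC21}.

When the particle number is conserved, the negativity can be resolved according to the \textit{charge imbalance} between the two regions \cite{CGS18,MBC21}. The dynamics of this resolution was studied by Parez, Bonsignori and Calabrese \cite{PBC22} for the N\'eel and dimer quenches. They computed the first charged moment by stationary phase and conjectured all the others. A quadratic expansion in the flux then gave the resolved negativity for imbalances much smaller than the subsystem size.

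There has been progress since. The stationary-phase method of \cite{FC08} was extended to the entropies of disjoint blocks \cite{PB22}. The negativity after the N\'eel quench, and its resolution, were studied in the presence of gain and loss \cite{ACa23,MCA23}. Closest to the present work, Travaglino, Rylands and Calabrese \cite{TRC25} recovered the conjecture of \cite{PBC22} for states made of quasiparticle pairs, and found the same result for the standard partial transpose. Their derivation starts from a hydrodynamic ansatz, in which the evolved density matrix factorises over pairs. States with larger unit cells emit \textit{multiplets} instead of pairs. Quasiparticle formulas for such states are known for entropies \cite{BTC18,BC18,GJGB23}, the tripartite information \cite{CA23} and the Markov gap \cite{GB26}.

To our knowledge, three questions have remained open. The charged negativities have not been derived from the microscopic dynamics with control of the error. The resolved negativity is not known outside the quadratic regime. Finally, the partial transpose of two disjoint \textit{spin} blocks is a sum of non-commuting Gaussian operators, for which exact methods give only integer moments \cite{CTC15}. We address these questions in Theorems \ref{th:moments}, \ref{th:resolved} and \ref{th:spin}, respectively. None of the proofs uses a quasiparticle ansatz or a replica continuation.

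The paper proceeds as follows. Sec.~\ref{sec:def} contains the definitions, and Sec.~\ref{sec:FF} the model and exact formulas at finite size. In Sec.~\ref{sec:mom} we obtain the scaling limit of the charged moments, and in Sec.~\ref{sec:res} that of the resolved negativity. Spin blocks are treated in Sec.~\ref{sec:spin}. Sec.~\ref{sec:QPP} shows how multiplets modify the quasiparticle predictions, and Sec.~\ref{sec:ccl} concludes.

\section{Fermionic negativity and its charge-imbalance resolution}\label{sec:def}

Let $A=A_1\cup A_2$ be a set of $|A|$ sites with complement $B$, and let $Q_i$ be the number of fermions in $A_i$. The reduced density matrix $\rho_A$ is assumed to commute with $Q_1+Q_2$. We expand it in products of Majorana operators. The \textit{partial time reversal} $R_1$ multiplies by $\ir^m$ each product that contains $m$ Majorana operators of $A_1$ \cite{SSR17}. We write
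\begin{equation}
O=\rho_A^{R_1},\qquad \cP=(-1)^{Q_1},\qquad O^\dagger=\cP O\cP .
\end{equation}
The fermionic logarithmic negativity is $\cE=\log\Tr|O|$.

On functions of the occupation numbers, $R_1$ exchanges particles and holes in $A_1$. In this basis the imbalance operator is $\hat Q=Q_1+Q_2-|A|/2$, and it commutes with $O$. Let $\Pi_q$ project on its eigenvalue $q$. Then $p(q)=\Tr(\Pi_qO)$ is the probability, in $\rho_A$, that $Q_2-Q_1+(|A_1|-|A_2|)/2$ equals $q$. The \textit{charge-imbalance-resolved logarithmic negativity} is \cite{PBC22}
\begin{equation}
\hat\cE(q)=\log\frac{\cZ_1(q)}{p(q)},\qquad \cZ_n(q)=\Tr(\Pi_q|O|^n).
\end{equation}

We use two families of \textit{charged moments}, with a complex flux $\beta=\lambda+\ir\alpha$:
\begin{equation}
Z_n(\beta)=\Tr\big(|O|^n\eE^{\beta\hat Q}\big)\quad(n>0),\qquad
N_n(\beta)=\Tr\big((OO^\dagger)^{\frac{n-1}2}O\,\eE^{\beta\hat Q}\big)\quad(n\text{ odd}).
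\end{equation}
The charged R\'enyi logarithmic negativities of \cite{PBC22} are $\log Z_n(\ir\alpha)$ for even $n$ and $\log N_n(\ir\alpha)$ for odd $n$. The charged logarithmic negativity is $\log Z_1(\ir\alpha)$, and $N_1$ is the generating function of $p(q)$.

\section{Charged moments of Gaussian states}\label{sec:FF}

In this section we specify the quench and write the charged moments in a form suited to estimates. We use $\Tr$ for traces on Fock space and $\tr$ for single-particle traces.

\subsection{Model and scaling limit}\label{sec:model}

The lattice is $\mathbb Z^D$, with $\nu$ sites per cell. The Hamiltonian is a finite-range, translation-invariant hopping Hamiltonian with $\nu\times\nu$ Bloch matrix $h(k)$. Outside a closed set of measure zero,
\begin{equation}
h(k)=\sum_\sigma\varepsilon_\sigma(k)\pi_\sigma(k),\qquad v_\sigma=\nabla\varepsilon_\sigma ,
\end{equation}
with distinct, locally analytic eigenvalues $\varepsilon_\sigma$ and spectral projectors $\pi_\sigma$.

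The initial state is Gaussian, commutes with the particle number and is invariant under translations by a cell. It may be mixed. With $C_{ij}=\langle c_j^\dagger c_i\rangle$, the matrix $2C-1$ has a measurable symbol $-1\leqslant J_0(k)\leqslant1$, on which we make no further assumption. At time $t$ the symbol is
\begin{equation}
J_t(k)=\eE^{-\ir th(k)}J_0(k)\eE^{\ir th(k)} .
\end{equation}

Let $\Omega_1,\Omega_2\subset\mathbb R^D$ be disjoint bounded sets whose boundaries have measure zero, and put $V=\ell^D$. The region $A_i$ consists of the cells in $\ell\Omega_i$, up to $o(V)$ sites. The \textit{scaling limit} is $\ell\to\infty$ with $t/\ell\to\tau<\infty$.

The main example is the setting of \cite{PBC22}. The Hamiltonian is $H=\sum_j(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j)$, and the initial state is the N\'eel state $\prod_jc_{2j}^\dagger|0\rangle$ or the dimer state $\prod_j2^{-1/2}(c_{2j}^\dagger-c_{2j-1}^\dagger)|0\rangle$. The regions are intervals of lengths $\ell_1$ and $\ell_2$ at distance $d$, with $\ell=\ell_1+\ell_2$. The ratios $\ell_i/\ell>0$, $d/\ell\geqslant0$ and $t/\ell>0$ are fixed.

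\subsection{Determinant formulas}

Let $J$ be the restriction of $2C-1$ to $A$, let $P_i$ project on $A_i$, and set $\Sigma=P_2-P_1$. We denote by $\Gamma(T)$ the operator acting as $T^{\wedge m}$ on $m$-particle states. Thus $\Gamma(T)\Gamma(T')=\Gamma(TT')$, $\Tr\Gamma(T)=\det(1+T)$ and $\cP=\Gamma(\Sigma)$.

The operator $O$ is Gaussian, with $J$ replaced by $\Theta J\Theta$, where $\Theta=\ir P_1+P_2$ \cite{EZ15,SSR17}. We conjugate it by the unitary $\Gamma(\Theta)$, which commutes with $\cP$ and $\hat Q$. This turns $\Theta J\Theta$ into the contraction $K=\Sigma J$. With $K_\pm=(1\pm K)/2$ and $\|J\|<1$, we have
\begin{equation}\label{eq:OT}
O=\det(K_-)\,\Gamma(T),\qquad T=K_+K_-^{-1},\qquad T^\dagger=\Sigma T\Sigma,\qquad
K_-^\dagger(T+T^\dagger)K_-=\tfrac12(1-J^2).
\end{equation}
The determinant $\det K_-$ is real and non-zero, so it is positive by continuity from $J=0$.

The matrix $T$ is unbounded as $\|J\|\to1$, so we work with the bounded matrices
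\begin{equation}
\Delta=\Big(\frac{1+J^2}2\Big)^{1/2},\qquad X=\tfrac12\Delta^{-1}(K+K^\dagger)\Delta^{-1},\qquad
a=\Big(\frac{1-X}2\Big)^{1/2},\qquad b=\Big(\frac{1+X}2\Big)^{1/2}.
\end{equation}
Since $K^\dagger K=J^2$, we have $\Delta^{-1}K_\pm^\dagger K_\pm\Delta^{-1}=(1\pm X)/2$. Hence $\|X\|\leqslant1$, and there are unitaries $U_a,U_b$ with $K_-\Delta^{-1}=U_aa$ and $K_+\Delta^{-1}=U_bb$. We also need
\begin{equation}\label{eq:Y}
Y=\Delta^{-1}K_-^\dagger K_+\Delta^{-1}=aU_a^\dagger U_bb,\qquad Y+Y^\dagger=\frac{1-J^2}{1+J^2}\geqslant0 .
\end{equation}
Inserting $T=U_b\,ba^{-1}U_a^\dagger$ into Eq.~\eqref{eq:OT} gives
\begin{align}
Z_n(\beta)&=(\det\Delta)^n\det\big(\eE^{-\beta/2}a^n+\eE^{\beta/2}b^n\big),\label{eq:Z}\\
N_n(\beta)&=(\det\Delta)^n\,\eE^{-\beta|A|/2}\det F_n(\eE^\beta),\label{eq:N}
\end{align}
where
\begin{equation}
F_n(z)=U_aa^n+zU_bb^n=K_-\Delta^{-1}a^{n-1}+zK_+\Delta^{-1}b^{n-1}.
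\end{equation}
By continuity, both formulas hold for $\|J\|\leqslant1$. Eq.~\eqref{eq:Z} is the known formula for even $n$ quoted in \cite{PBC22}.

\subsection{Two uniform estimates}

The matrix $F_n$ is not normal, so its small singular values have to be controlled.

\begin{lemma}\label{lem:inv}
Let $n$ be odd and let $z$ range over a compact subset of $\re z>0$. Then $\|F_n(z)^{-1}\|$ is bounded uniformly in $z$, $J$, $\Sigma$ and the matrix size.
\end{lemma}

\begin{proof}
For $n=1$ we have $F_1=\frac12[(z+1)+(z-1)K]\Delta^{-1}$, and $|z-1|<|z+1|$. For $n\geqslant3$, suppose that $F_n(z)v\to0$ along a sequence of matrices, points $z$ and unit vectors $v$. Put $u=b^{n-1}v$. Multiplying by $aU_a^\dagger$ gives
\begin{equation}\label{eq:aux}
a^{n+1}v+zYu\to0 .
\end{equation}
We take the scalar product with $u$, divide by $z$ and keep the real part:
\begin{equation}
\re(z^{-1})\,\langle v,b^{n-1}a^{n+1}v\rangle+\tfrac12\langle u,(Y+Y^\dagger)u\rangle\to0 .
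\end{equation}
Both terms are non-negative, so $abv\to0$ and $(Y+Y^\dagger)u\to0$. The first limit gives $Y^\dagger u=bU_b^\dagger U_a\,ab^{n-1}v\to0$, and therefore $Yu\to0$. Eq.~\eqref{eq:aux} now gives $av\to0$, and then $F_nv\to0$ gives $bv\to0$. This contradicts $a^2+b^2=1$.
\end{proof}

The second estimate bounds the expectation value of $\Gamma(u)$ in a Gaussian state with correlation matrix $G$.

\begin{lemma}\label{lem:det}
If $0\leqslant G\leqslant1$ and $u$ is unitary, then
\begin{equation}
|\det(1-G+Gu)|\leqslant\exp\big(-\re\tr[G(1-G)(1-u)]\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $M=1-G+G^{1/2}uG^{1/2}$ and $E=(1-G)^{1/2}(u-1)G^{1/2}$. The determinant on the left is $\det M$. Direct multiplication gives $M^\dagger M+E^\dagger E=1$, so that $|\det M|^2\leqslant\eE^{-\tr E^\dagger E}$. Moreover,
\begin{equation}
\tr E^\dagger E=2\re\tr[G(1-G)(1-u)]+\tr G^2-\tr(GuGu^\dagger),
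\end{equation}
and the last difference is non-negative by the Cauchy--Schwarz inequality.
\end{proof}

\section{Scaling limit of the charged R\'enyi negativities}\label{sec:mom}

In this section we reduce the charged moments to those of a system with at most $\nu$ modes. We then specialise the result to the N\'eel and dimer quenches.

\subsection{General result}

For a point $(x,k)$ of phase space, define
\begin{equation}
\tilde P_i(x,k)=\sum_\sigma\mathbf 1_{\Omega_i}\big(x+\tau v_\sigma(k)\big)\,\pi_\sigma(k).
\end{equation}
This projector selects the quasiparticles emitted from $x$ that have reached $A_i$. On the range of $\tilde P_1+\tilde P_2$, let $\tilde J$ be the compression of $J_0(k)$, and let $\tilde\Sigma=\tilde P_2-\tilde P_1$. The pair $(\tilde J,\tilde\Sigma)$ defines a bipartite Gaussian state, and a tilde marks any quantity computed in that state. We write
\begin{equation}
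\av{f}=\int_{\mathbb R^D}\dd x\int_{[-\pi,\pi]^D}\frac{\dd k}{(2\pi)^D}\,f(x,k).
\end{equation}

\begin{theorem}\label{th:moments}
In the scaling limit,
\begin{align}
V^{-1}\log Z_n(\beta)&\to\av{\log\tilde Z_n(\beta)},&&n>0,\quad|\im\beta|<\pi,\label{eq:limZ}\\
V^{-1}\log N_n(\beta)&\to\av{\log\tilde N_n(\beta)},&&n\text{ odd},\quad|\im\beta|<\pi/2 .\label{eq:limN}
\end{align}
The moments have no zeros in these strips, the logarithms are the branches that are real at $\beta=0$, and the convergence is locally uniform. For odd $n$ and every complex $\beta$,
\begin{equation}\label{eq:limsup}
\limsup V^{-1}\log|N_n(\beta)|\leqslant\av{\log|\tilde N_n(\beta)|}.
\end{equation}
\end{theorem}

\subsection{Derivation}

We call a matrix function $F(J,\Sigma)$ \textit{admissible} if it is a limit of non-commutative polynomials in $J$ and $\Sigma$, in operator norm, uniformly over all sizes and all pairs $(J,\Sigma)$. Sums, products and adjoints of admissible functions are admissible. By the Weierstrass theorem, so are continuous functions of Hermitian admissible ones. In particular $\Delta^{\pm1}$, $X$, $a$, $b$, $Y$ and $F_n(z)$ are admissible.

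The next lemma is a semiclassical limit theorem of Szeg\H{o} type, which we prove by the classical method of moments \cite{GS58}.

\begin{lemma}\label{lem:szego}
For admissible $F$, we have $V^{-1}\tr F(J,\Sigma)\to\av{\tr F(\tilde J,\tilde\Sigma)}$.
\end{lemma}

\begin{proof}
Since $|A|/V$ and $\av{\tr(\tilde P_1+\tilde P_2)}$ are bounded, it suffices to treat monomials. The case of $\tr P_i$ is immediate. The other monomials are combinations of the traces $\tr(P_{i_1}J_t\cdots P_{i_m}J_t)$ on the full lattice.

We replace each $P_{i_j}$ by $f_j(\hat x/\ell)$, where $\hat x$ is the cell position and $0\leqslant f_j\leqslant1$ is smooth, compactly supported and within $\epsilon$ of the indicator function in $L^1$. All factors are contractions. Each side of the claim therefore changes by at most $m\nu\epsilon+o(1)$, and it suffices to treat smooth $f_j$.

For $j\geqslant2$, write $f_j(x)=\int\dd\xi_j\,\hat f_j(\xi_j)\eE^{\ir\xi_j\cdot x}$. Moving a factor $\eE^{\ir\xi\cdot\hat x/\ell}$ to the left shifts the symbols that it crosses by $\xi/\ell$. With $\eta_j=\xi_{j+1}+\dots+\xi_m$ and $k_j=k+\eta_j/\ell$, the normalised trace is exactly
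\begin{equation}\label{eq:word}
\int\prod_{j=2}^m\dd\xi_j\,\hat f_j(\xi_j)\,\Big[\frac1V\sum_xf_1(x/\ell)\eE^{\ir\eta_1\cdot x/\ell}\Big]\int\frac{\dd k}{(2\pi)^D}\tr\big[J_t(k_1)\cdots J_t(k_m)\big].
\end{equation}
The first bracket is a Riemann sum. In the last trace, the evolution operators occur in neighbouring pairs. Put $\mathsf v=\sum_\sigma v_\sigma\pi_\sigma$. For almost every $k$, the spectral decomposition of $h$ gives
\begin{equation}
\eE^{\ir th(k_{j-1})}\eE^{-\ir th(k_j)}\to\eE^{\ir\tau\xi_j\cdot\mathsf v(k)},\qquad
\eE^{\ir th(k_m)}\eE^{-\ir th(k_1)}\to\eE^{-\ir\tau\eta_1\cdot\mathsf v(k)} .
\end{equation}
Also, $J_0(k_j)\to J_0(k)$ in $L^1$, by continuity of translations. The $\hat f_j$ are integrable and all other factors are bounded, so dominated convergence applies to Eq.~\eqref{eq:word}.

In the limit, we expand $\eE^{-\ir\tau\eta_1\cdot\mathsf v}$ over the $\pi_\sigma$ and shift $x\to x+\tau v_\sigma$ in each term. The $\xi$ integrals then give
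\begin{equation}
\av{\tr\big[f_1(x+\tau\mathsf v)J_0\cdots f_m(x+\tau\mathsf v)J_0\big]},\qquad f(x+\tau\mathsf v)=\sum_\sigma f(x+\tau v_\sigma)\pi_\sigma ,
\end{equation}
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moments}]
For $|\im\beta|<\pi$, the eigenvalues of $\eE^{-\beta/2}a^n+\eE^{\beta/2}b^n$ have a positive real part, bounded away from zero. Its logarithm is therefore a continuous function of $X$. Eq.~\eqref{eq:Z} and Lemma \ref{lem:szego} give Eq.~\eqref{eq:limZ}, and Vitali's theorem makes the convergence locally uniform.

For odd $n$ and $|\im\beta|<\pi/2$, Lemma \ref{lem:inv} shows that $\log(F_n^\dagger F_n)$ is admissible. Hence the real part of Eq.~\eqref{eq:limN} holds, and it is locally uniformly bounded. The number $N_n(0)$ is real because $O^\dagger=\cP O\cP$. It never vanishes, so it is positive by continuity from $J=0$. The analytic functions $V^{-1}\log N_n$ are thus real at the origin and have locally bounded real parts. They form a normal family, and their limit is fixed by its real part.

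Finally, for any $z$ we have $\log|\det F_n|\leqslant\frac12\tr\log(F_n^\dagger F_n+\epsilon)$. We apply Lemma \ref{lem:szego} and let $\epsilon\downarrow0$ to obtain Eq.~\eqref{eq:limsup}.
\end{proof}

\subsection{N\'eel and dimer quenches}

Here $\nu=2$. The two species are the modes $k$ and $k-\pi$, with $0<k<\pi$, and they move in opposite directions with speed $v_k=2|\sin k|$. Each pair is in a pure state with one fermion. Its occupation probabilities are $\vartheta_k=(1+x_k)/2$ and $1-\vartheta_k$, where $x_k=0$ for the N\'eel state and $x_k=\cos k$ for the dimer state. With lengths measured in sites, phase space carries the measure $\dd x\,\dd k/2\pi$. We introduce
\begin{equation}
\begin{split}
M_k&=\min(\ell_1,2v_kt)+\min(\ell_2,2v_kt),\\
\Xi_k&=\max(d,2v_kt)+\max(d+\ell,2v_kt)-\max(d+\ell_1,2v_kt)-\max(d+\ell_2,2v_kt).
\end{split}
\end{equation}
The function $\Xi_k$ is the length of the overlap of $A_2$ with $A_1$ shifted by $2v_kt$. Three configurations occur.
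\begin{itemize}
\item A pair inside a single $A_i$ has $\tilde Z_n=\tilde N_n=1$.
\item Exactly one member lies in $A$ for a set of emission points of length $2(M_k-\Xi_k)$. Then $\tilde Z_n=\tilde N_n=\vartheta_k^n\eE^{\pm\beta/2}+(1-\vartheta_k)^n\eE^{\mp\beta/2}$.
\item The pair is shared by $A_1$ and $A_2$ for a set of length $\Xi_k$. Then $\tilde O$ has the eigenvalues $\vartheta_k$ and $1-\vartheta_k$ in the sectors $q=\pm1$. Its block $q=0$ is off-diagonal, with entries of modulus $\sqrt{\vartheta_k(1-\vartheta_k)}$. Hence
\begin{equation}
\tilde Z_n=\big(\vartheta_k^{n/2}\eE^{\pm\beta/2}+(1-\vartheta_k)^{n/2}\eE^{\mp\beta/2}\big)^2,\qquad
\tilde N_n=\vartheta_k^n\eE^{\pm\beta}+(1-\vartheta_k)^n\eE^{\mp\beta}.
\end{equation}
\end{itemize}
The map $k\to\pi-k$ preserves $v_k$ and exchanges $\vartheta_k$ with $1-\vartheta_k$. We may therefore average over the signs, which leads to the kernel
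\begin{equation}
\epsilon_n(\beta,k)=\tfrac12\sum_\pm\log\big[\vartheta_k^n\eE^{\pm\beta/2}+(1-\vartheta_k)^n\eE^{\mp\beta/2}\big].
\end{equation}

\begin{corollary}\label{cor:conj}
For the N\'eel and dimer quenches, in the strips of Theorem \ref{th:moments},
\begin{align}
\log Z_n(\beta)&=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\big[(M_k-\Xi_k)\,\epsilon_n(\beta,k)+\Xi_k\,\epsilon_{n/2}(\beta,k)\big]+o(\ell),\label{eq:pairZ}\\
\log N_n(\beta)&=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\big[(M_k-\Xi_k)\,\epsilon_n(\beta,k)+\tfrac12\Xi_k\,\epsilon_n(2\beta,k)\big]+o(\ell).\label{eq:pairN}
\end{align}
If $d/\ell>0$, the real part of Eq.~\eqref{eq:pairN} also holds for $\beta=\ir\alpha$ on the whole range $|\alpha|\leqslant\pi$, with an error $o(\ell)$ in $L^1(\dd\alpha)$.
\end{corollary}

For $\beta=\ir\alpha$, the kernel is the function $\re h_{n,\alpha}(x_k)$ of \cite{PBC22}, and these equations are the conjectures of that paper.

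\begin{proof}
Only the last statement remains to be shown. With $z=\eE^\beta$, the functions $u_\ell(z)=\ell^{-1}\log|z^{|A|/2}N_n|$ are subharmonic on $\mathbb C$ and locally uniformly bounded above. Let $u$ be the corresponding phase-space integral. By Theorem \ref{th:moments}, $\limsup u_\ell\leqslant u$ everywhere, and $u_\ell\to u$ for $\re z>0$.

The zeros of the local polynomials lie on $(-\infty,0]$, except for those of shared pairs, which are purely imaginary. A shared pair has $2v_kt>d$, so its $\vartheta_k$ is bounded away from $0$ and $1$. The imaginary zeros thus lie in two compact segments that avoid the origin. It follows that $u$ is harmonic on a \textit{connected} open set of full measure.

We use the compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Hor}. It states that a sequence which is locally uniformly bounded above, and does not tend to $-\infty$, has a subsequence converging in $L^1_{\rm loc}$. The limit is subharmonic and equals the upper limit of that subsequence almost everywhere. Any such limit $u'$ satisfies $u'\leqslant u$, with equality for $\re z>0$. The maximum principle for $u'-u$ gives $u'=u$. Hence $u_\ell\to u$ in $L^1_{\rm loc}(\mathbb C)$.

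The circular means of $u_\ell$ increase with the radius, and those of $u$ are continuous. The means over $|z|=1$ therefore converge. On that circle, $(u_\ell-u)_+\to0$ in $L^1$ by dominated convergence. Together these two facts give $u_\ell\to u$ in $L^1(\dd\alpha)$.
\end{proof}

\section{Resolved negativity at extensive imbalance}\label{sec:res}

In this section we invert the Fourier transforms without expanding in the flux. For symmetry-resolved entropies, saddle points at extensive charge were studied in \cite{PBC21}. The additional difficulty here is a parity effect: shared pairs alone produce only every second value of $q$, so the contribution of $\alpha$ near $\pi$ has to be bounded.

\subsection{Fourier transforms and Legendre transforms}

We assume that $A$ is extensively mixed, in the sense that
\begin{equation}\label{eq:mixed}
\av{\tr(1-\tilde J^2)}>0 .
\end{equation}
For real $\lambda$, let $\Lambda_n(\lambda)=\av{\log\tilde Z_n(\lambda)}$ and $\Lambda_p(\lambda)=\av{\log\tilde N_1(\lambda)}$. We define
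\begin{equation}
\Phi_n(y)=\inf_\lambda[\Lambda_n(\lambda)-\lambda y],\qquad\Phi_p(y)=\inf_\lambda[\Lambda_p(\lambda)-\lambda y].
\end{equation}

\begin{theorem}\label{th:resolved}
Assume Eq.~\eqref{eq:mixed}. The functions $\Lambda_n$ and $\Lambda_p$ are strictly convex, and their derivatives all have the same open interval $I$ as range. If $q/V\to y\in I$, then $V^{-1}\log\cZ_n(q)\to\Phi_n(y)$ and $V^{-1}\log p(q)\to\Phi_p(y)$. In particular,
\begin{equation}\label{eq:e}
V^{-1}\hat\cE(q)\to e(y)\equiv\Phi_1(y)-\Phi_p(y).
\end{equation}
\end{theorem}

For even $n$, the logarithm of the resolved R\'enyi moment $\cZ_n(q)/p(q)^n$ accordingly has the density $\Phi_n-n\Phi_p$.

\begin{proof}
Let $f(\beta)=\sum_qf_q\eE^{\beta q}$ stand for $Z_n$ or $N_1$, and let $\Lambda$ be the limit of $V^{-1}\log f$. We first show that, for $\lambda$ in a compact set, there is $\gamma>0$ such that for large $\ell$
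\begin{equation}\label{eq:decay}
|f(\lambda+\ir\alpha)|\leqslant f(\lambda)\,\eE^{-\gamma V(1-\cos\alpha)}\qquad\text{for all real }\alpha .
\end{equation}

For $Z_n$, we use Lemma \ref{lem:det} with $u=\eE^{\ir\alpha}$ and $G=\eE^\lambda b^n/(a^n+\eE^\lambda b^n)$. Here $\tr G(1-G)\geqslant\frac14\eE^{-|\lambda|}\tr(ab)^n$. If $\tilde a\tilde b=0$, then $\tr\tilde Y=0$, and Eq.~\eqref{eq:Y} gives $\tilde J^2=1$. Hence $\av{\tr(\tilde a\tilde b)^n}>0$, and Eq.~\eqref{eq:decay} follows from Lemma \ref{lem:szego}.

For $N_1$, the ratio $f(\lambda+\ir\alpha)/f(\lambda)$ is, up to a phase, the expectation value of $\Gamma(\eE^{\ir\alpha\Sigma})$ in the Gaussian state proportional to $\Gamma(\eE^{\lambda\Sigma/2})\rho_A\Gamma(\eE^{\lambda\Sigma/2})$. The correlation matrix $G$ of this state obeys
\begin{equation}
\frac G{1-G}=\eE^{\lambda\Sigma/2}\,\frac{1+J}{1-J}\,\eE^{\lambda\Sigma/2}.
\end{equation}
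By the min--max principle, this congruence changes each ordered eigenvalue $\mu$ by a factor between $\eE^{-|\lambda|}$ and $\eE^{|\lambda|}$. The same is then true of $\mu/(1+\mu)^2$. Hence $\tr G(1-G)\geqslant\frac14\eE^{-|\lambda|}\tr(1-J^2)$, and this extends to $\|J\|=1$ by continuity. The exponent in Lemma \ref{lem:det} equals $-(1-\cos\alpha)\tr G(1-G)$, which proves Eq.~\eqref{eq:decay}.

Expanding Eq.~\eqref{eq:decay} at $\alpha=0$ gives $\Lambda''\geqslant\gamma$. The limits $\Lambda'(\pm\infty)$ are the phase-space integrals of the extreme charges that occur in the local moments. For $\tilde Z_n$, the lowest power of $z=\eE^\beta$ in $\det(\tilde a^n+z\tilde b^n)$ is $\dim\ker(1+\tilde K)$. For $\tilde N_1$, the lowest power in $\det(\tilde K_-+z\tilde K_+)$ is the algebraic multiplicity of the eigenvalue $-1$ of $\tilde K$. These numbers agree, because an eigenspace of a contraction with unimodular eigenvalue reduces it. The highest powers agree for the same reason, so $I$ is common to all the functions.

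Now choose $\lambda_\ell$ with $(\log f)'(\lambda_\ell)=q$. By Theorem \ref{th:moments}, it converges to the solution $\lambda$ of $\Lambda'(\lambda)=y$. We start from
\begin{equation}
f_q=\eE^{-\lambda_\ell q}f(\lambda_\ell)\int_{-\pi}^\pi\frac{\dd\alpha}{2\pi}\,\eE^{-\ir\alpha q}\,\frac{f(\lambda_\ell+\ir\alpha)}{f(\lambda_\ell)}
\end{equation}
and set $\alpha=\theta/\sqrt V$. The integrand tends to $\eE^{-\Lambda''(\lambda)\theta^2/2}$ by Theorem \ref{th:moments}, and Eq.~\eqref{eq:decay} dominates it by a Gaussian. Therefore
\begin{equation}\label{eq:saddle}
f_q=\frac{\eE^{-\lambda_\ell q}f(\lambda_\ell)}{\sqrt{2\pi V\Lambda''(\lambda)}}\,\big(1+o(1)\big),
\end{equation}
and the theorem follows.
\end{proof}

The same computation at $\lambda=0$ gives, uniformly in $q$,
\begin{equation}\label{eq:clt}
\frac{f_q}{f(0)}=\frac{\eE^{-(q-m)^2/2\sigma^2}+o(1)}{\sqrt{2\pi\sigma^2}},\qquad m=(\log f)'(0),\qquad\sigma^2=V\Lambda''(0).
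\end{equation}
If $y$ lies outside the closure of $I$, the bound $p(q)\leqslant\eE^{-\lambda q}N_1(\lambda)$ shows that $p(q)$ decays faster than any exponential in $V$. Thus $I$ describes, up to its endpoints, all the sectors that are populated on the exponential scale.

\subsection{Breakdown of equipartition for the N\'eel and dimer quenches}

For these quenches Eq.~\eqref{eq:mixed} holds, since $M_k>\Xi_k$ and $|x_k|<1$ almost everywhere. With $s_k=\sqrt{1-x_k^2}$, Corollary \ref{cor:conj} gives
\begin{equation}\label{eq:Lam}
\begin{split}
\ell\Lambda_1(\lambda)&=\int_{-\pi}^\pi\frac{\dd k}{4\pi}\Big[(M_k-\Xi_k)\log\big(1+s_k^2\sinh^2\tfrac\lambda2\big)+\Xi_k\log(1+s_k\cosh\lambda)\Big],\\
\ell\Lambda_p(\lambda)&=\int_{-\pi}^\pi\frac{\dd k}{4\pi}\Big[(M_k-\Xi_k)\log\big(1+s_k^2\sinh^2\tfrac\lambda2\big)+\tfrac12\Xi_k\log(1+s_k^2\sinh^2\lambda)\Big].
\end{split}
\end{equation}
Hence $I=(-y_*,y_*)$ with $\ell y_*=\int M_k\,\dd k/4\pi$. The function $e$ is even and analytic, and $e(0)=\lim\cE/\ell$.

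Let $\lambda_1(y)$ and $\lambda_p(y)$ be the two saddle points. We have $0\leqslant e(y)\leqslant(\Lambda_1-\Lambda_p)(\lambda_p(y))$. The integrand of $\Lambda_1-\Lambda_p$ is bounded and vanishes as $|\lambda|\to\infty$, so that
\begin{equation}\label{eq:edge}
e(y)\to0\qquad\text{as }y\to\pm y_* .
\end{equation}
For $4t\leqslant d$, no pair is shared and $e\equiv0$. For $4t>d$, we have $e(0)>0$, and Eq.~\eqref{eq:edge} shows that equipartition fails at order $\ell$.

The two quenches behave differently. For the N\'eel state, $\Lambda_p'-\Lambda_1'$ is a positive multiple of $\tanh\lambda-\tanh(\lambda/2)$. Hence $e'=\lambda_p-\lambda_1<0$ for $y>0$, and the resolved negativity decreases strictly with $|y|$.

For the dimer state, $e''(0)=1/\Lambda_p''(0)-1/\Lambda_1''(0)$ has the sign of
\begin{equation}
\ell\big[\Lambda_1''(0)-\Lambda_p''(0)\big]=\int_{-\pi}^\pi\frac{\dd k}{4\pi}\,\Xi_k\,\frac{s_k(1-s_k-s_k^2)}{1+s_k}.
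\end{equation}
Here $s_k=|\sin k|$, and $\Xi_k>0$ exactly when $d<4ts_k<d+\ell$. All shared pairs satisfy $s_k+s_k^2<1$ as soon as
\begin{equation}
t>\frac{1+\sqrt5}{8}\,(d+\ell).
\end{equation}
At all such times, $y=0$ is a strict local \textit{minimum} of $e$. By Eq.~\eqref{eq:edge}, the maximum is attained at a non-zero extensive imbalance.

\subsection{Typical sectors}

We can also justify the quadratic approximation of \cite{PBC22}, including its term of order one.

\begin{corollary}
For the N\'eel and dimer quenches and $q=O(\sqrt\ell)$,
\begin{equation}\label{eq:typ}
\hat\cE(q)=\cE-\frac{q^2}2\Big(\frac1{\sigma_1^2}-\frac1{\sigma_p^2}\Big)+\log\frac{\sigma_p}{\sigma_1}+o(1),
\end{equation}
where $\cE$ is the exact total logarithmic negativity, $\sigma_1^2=\ell\Lambda_1''(0)$ and $\sigma_p^2=\ell\Lambda_p''(0)$.
\end{corollary}

\begin{proof}
By Eq.~\eqref{eq:clt}, it suffices to show that both means are $O(1)$. They are $m_p=\frac12\tr\Sigma J$ and $m_1=\frac12\tr[(b-a)/(b+a)]$. The latter is the trace of an odd, bounded, monotone function of $X$. Both change sign under $J\to-J$.

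For the dimer state, $SJ^TS=-J$ at all times, where $S=\mathrm{diag}((-1)^j)$. Hence both means vanish.

For the N\'eel state, translating $A$ by one site sends $J$ to $-J$. Up to a relabelling, the translation changes only two rows and columns of $J$, so $m_p=O(1)$. The number of eigenvalues of $X$ above $\xi$ is the number of positive eigenvalues of $K+K^\dagger-\xi(1+J^2)$. This matrix changes by a bounded rank, so the counting function changes by $O(1)$, uniformly in $\xi$. Therefore $m_1=-m_1+O(1)$.
\end{proof}

\section{Negativity of disjoint spin blocks}\label{sec:spin}

In this section $D=1$, and $A_1$, $A_2$ are intervals separated by an interval $B_0$. The Jordan--Wigner transformation maps the fermions to spins, and the tight-binding chain to the XX chain. Let $\rho_{\rm s}$ be the reduced state of the spins in $A$, and let $T_1$ be the ordinary partial transposition followed by the particle--hole unitary on $A_1$. The diagonal of $\rho_{\rm s}^{T_1}$ is that of $O$, so $p(q)$ is unchanged. We define
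\begin{equation}
\cZ^{\rm s}(q)=\|\Pi_q\rho_{\rm s}^{T_1}\|_1,\qquad Z^{\rm s}(\lambda)=\sum_q\eE^{\lambda q}\cZ^{\rm s}(q),\qquad
\cE^{\rm s}=\log Z^{\rm s}(0),\qquad\hat\cE^{\rm s}(q)=\log\frac{\cZ^{\rm s}(q)}{p(q)} .
\end{equation}

\begin{theorem}\label{th:spin}
For every number-conserving Gaussian state, all block sizes and all real $\lambda$,
\begin{equation}\label{eq:spin}
\tfrac12Z_1(\lambda)\leqslant Z^{\rm s}(\lambda)\leqslant2Z_1(\lambda),\qquad\text{and in particular}\qquad|\cE^{\rm s}-\cE|\leqslant\log2 .
\end{equation}
Under the assumptions of Theorem \ref{th:resolved}, $\hat\cE^{\rm s}(q)/\ell\to e(y)$ whenever $q/\ell\to y\in I$.
\end{theorem}

Without the string, the upper bound $\cE+\log\sqrt2$ is known \cite{EEZ18}. The string depends on a single bit, the parity of $B_0$. This alone does not make it harmless, since one qubit can change the logarithmic negativity of a general state by an arbitrary amount \cite{HHHO05}. The proof of the theorem occupies the rest of this section.

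\subsection{Decomposition of the partial transpose}

Subscripts ${\rm e}$ and ${\rm o}$ denote the parts of an operator that commute and anticommute with $\cP$. Define the Hermitian operator $\rho'$ by $\Tr(\rho'\mathcal O)=\langle(-1)^{Q_{B_0}}\mathcal O\rangle$ for all fermionic operators $\mathcal O$ on $A$. A spin operator carries the string across $B_0$ exactly when it is odd in both blocks. Hence $\rho_{\rm s}=(\rho_A)_{\rm e}+\rho'_{\rm o}$ \cite{FC10}.

On a product of $m$ Majorana operators of $A_1$, the map $T_1$ reverses the order and gives the sign $(-1)^{m(m-1)/2}$. This is $\ir^m$ for even $m$ and $-\ir\cdot\ir^m$ for odd $m$. For odd $m$, the string of $A_2$ across $A_1$ adds a sign that is independent of $m$. We thus recover the decomposition of \cite{EZ15,CTC15},
\begin{equation}
\rho_{\rm s}^{T_1}=O_{\rm e}\pm\ir\,O'_{\rm o},\qquad O'=(\rho')^{R_1},\qquad O_{\rm e}=\tfrac12(O+O^\dagger).
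\end{equation}
Taking the even or odd part does not increase the trace norm, so that
\begin{equation}\label{eq:sand}
\tfrac12\|\Pi_q(O+O^\dagger)\|_1\leqslant\cZ^{\rm s}(q)\leqslant\cZ_1(q)+\|\Pi_qO'\|_1 .
\end{equation}
The finite-size inequalities below are stable under limits in the correlation matrix. We may therefore take this matrix to be generic, with $\|J\|<1$.

\subsection{Upper bound}

Generically, $\rho'$ is a multiple of a Gaussian operator with a Hermitian correlation matrix. As in Eq.~\eqref{eq:OT}, $O'$ is then proportional to some $\Gamma(T')$ with $T'\Sigma$ Hermitian. The singular values of $T'$ are the moduli of the real eigenvalues $\mu_j$ of $T'\Sigma$. The probability measure $\dd\varrho(\omega)=2\,\dd\omega/[\pi(1+\omega^2)]$ on $(0,\infty)$ satisfies
\begin{equation}
\int\dd\varrho\,\log|1+\ir\omega\mu|=\log(1+|\mu|)\quad(\mu\in\mathbb R),\qquad\int\dd\varrho\,\log\omega=0 .
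\end{equation}
Applying this to each $\eE^\lambda\mu_j$ gives
\begin{equation}\label{eq:fcs}
\begin{split}
\log\Tr\big(|O'|\eE^{\lambda\hat Q}\big)&=\int\dd\varrho\,\log\big|\Tr\big(O'\cP\,(\ir\omega\eE^\lambda)^{\hat Q}\big)\big|\\
&=\frac\lambda2(|A_1|-|A_2|)+\int\dd\varrho\,\log\big|g(\ir\eE^{-\lambda}/\omega,\ \ir\omega\eE^\lambda,\ -1)\big| ,
\end{split}
\end{equation}
where $g(z_1,z_2,z)=\langle z_1^{Q_1}z_2^{Q_2}z^{Q_{B_0}}\rangle$. In the second line we used that $R_1$ exchanges particles and holes in $A_1$. The same formula holds for $O$, with $+1$ as the last argument of $g$. In that case it is a charged form of the relation between the negativity, the twisted partial transpose and the counting statistics found in \cite{SRRC19,Tang24,MG25}.

We now use a half-plane property of the kind known for determinantal measures \cite{BBL09}. We have $g=\det(1-C+C^{1/2}\mathsf zC^{1/2})$, where $C$ is restricted to $A\cup B_0$ and $\mathsf z$ is diagonal with entries $z_1,z_2,z$. The numerical range of this matrix lies in the convex hull of $1,z_1,z_2,z$. If $z_1,z_2$ are on the positive imaginary axis and $\re z>0$, the hull does not contain the origin.

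As a polynomial in $z$, the function $g$ thus has all its roots in $\re z\leqslant0$. Each root is at least as close to $-1$ as to $+1$, so $|g(z_1,z_2,-1)|\leqslant|g(z_1,z_2,1)|$. Eq.~\eqref{eq:fcs} gives $\Tr(|O'|\eE^{\lambda\hat Q})\leqslant Z_1(\lambda)$. With Eq.~\eqref{eq:sand}, this proves the upper bound in Eq.~\eqref{eq:spin}.

\subsection{Lower bound}

Let $T=w|T|$ be the polar decomposition, so that $w=U_bU_a^\dagger$. From $T^\dagger=\Sigma T\Sigma$ we obtain $\Sigma w\Sigma=w^\dagger$ and $\Sigma|T|\Sigma=w|T|w^\dagger$. If $wv=\eE^{\ir\theta}v$, then $\langle v,Tv\rangle=\eE^{\ir\theta}\langle v,|T|v\rangle$. Since $T+T^\dagger>0$, it follows that $w+w^\dagger>0$.

We test the left-hand side of Eq.~\eqref{eq:sand} against the unitary $\Gamma(w^\dagger)$ and find
\begin{equation}\label{eq:low}
\cZ^{\rm s}(q)\geqslant\tfrac12\big(\cZ_1(q)+r_q\big),\qquad r_q=\Tr\big(\Pi_q\Gamma(w^\dagger)O^\dagger\big).
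\end{equation}
Conjugation by $\cP$ shows that $r_q$ is real. Its generating function is
\begin{equation}
r(\beta)=\Tr\big(|O|\,\Gamma(w^{\dagger2})\eE^{\beta\hat Q}\big)=\eE^{-\beta|A|/2}\det(K_-)\det(w^\dagger)\det(w+\eE^\beta T^\dagger).
\end{equation}
For real $\lambda$, the matrix $w+\eE^\lambda T^\dagger$ has a positive definite Hermitian part, so $r(\lambda)\neq0$. The function $r(\lambda)$ is real, continuous on the convex set $\|J\|<1$, and positive at $J=0$. Hence $r(\lambda)>0$. Summing Eq.~\eqref{eq:low} with weights $\eE^{\lambda q}$ proves the lower bound in Eq.~\eqref{eq:spin}.

\subsection{Individual sectors}

Let $\lambda=\lambda_\ell$ be the saddle point of $Z_1$. Eqs.~\eqref{eq:spin} and \eqref{eq:saddle} give
\begin{equation}\label{eq:upq}
\cZ^{\rm s}(q)\leqslant2\eE^{-\lambda q}Z_1(\lambda)=O(\sqrt\ell)\,\cZ_1(q).
\end{equation}
If $\tilde K=\tilde K^\dagger$ almost everywhere, the local states are products. Then $\tilde Z_1=\tilde N_1$ and $e\equiv0$, and the trivial bound $\cZ^{\rm s}(q)\geqslant p(q)$ completes the proof. Otherwise, we show that $r_q$ is negligible.

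We apply Lemma \ref{lem:det} with $G=\eE^\lambda|T|/(1+\eE^\lambda|T|)$ and $u=\eE^{\ir\alpha}w^{\dagger2}$. Put $\chi=G(1-G)$. Conjugation by $\Sigma$ shows that $\tr(\chi w^2)$ is real. For all $\alpha$, therefore,
\begin{equation}
\re\tr[\chi(1-u)]\geqslant\tr\chi-|\tr\chi w^2|=2\min\big\{\tr\chi(\re w)^2,\ \tr\chi(\im w)^2\big\}.
\end{equation}
Let $\phi=|T|/(1+|T|^2)=U_aabU_a^\dagger$. Then $\chi\geqslant\frac12\eE^{-|\lambda|}\phi$, and $\tr\phi W^2\geqslant\|\phi W\phi\|_2^2$ for Hermitian $W$, because $0\leqslant\phi\leqslant1$. Moreover $\phi w\phi=U_aRU_a^\dagger$, where $R=bYa$ is admissible. Bounding $r_q$ by its Fourier integral in Eq.~\eqref{eq:low}, we obtain
\begin{equation}\label{eq:rq}
2\cZ^{\rm s}(q)\geqslant\cZ_1(q)-\eE^{-\lambda q}Z_1(\lambda)\exp\Big(-\tfrac14\eE^{-|\lambda|}\min_\pm\|R\pm R^\dagger\|_2^2\Big).
\end{equation}

It remains to show that $\av{\|\tilde R\pm\tilde R^\dagger\|_2^2}>0$ for both signs. The eigenspaces of $\tilde K$ with eigenvalues $\pm1$ reduce $\tilde K$. On them $\tilde R=0$, $\tilde J^2=1$ and $\tilde K=\tilde K^\dagger$. On their complement, $\tilde T$ and $\tilde\phi$ are invertible and $\re\tilde w\geqslant0$. There we argue as follows.
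\begin{itemize}
\item If $\tilde R+\tilde R^\dagger=0$, then $\re\tilde w=0$. Hence $\tr(\tilde T+\tilde T^\dagger)=0$, and Eq.~\eqref{eq:OT} gives $\tilde J^2=1$.
\item If $\tilde R-\tilde R^\dagger=0$, then $\tilde w$ is Hermitian, and so $\tilde w=1$. Hence $\tilde T$ and $\tilde K$ are Hermitian.
\end{itemize}
The first conclusion fails on a set of positive measure by Eq.~\eqref{eq:mixed}, and the second by our present assumption.

By Lemma \ref{lem:szego}, the exponential in Eq.~\eqref{eq:rq} is therefore $\eE^{-c\ell}$ or smaller, for some $c>0$. Eq.~\eqref{eq:saddle} then gives $\cZ^{\rm s}(q)\geqslant(\frac12-o(1))\cZ_1(q)$. Together with Eq.~\eqref{eq:upq}, this yields $\hat\cE^{\rm s}(q)=\hat\cE(q)+O(\log\ell)$ and completes the proof of Theorem \ref{th:spin}.

\section{Quasiparticle picture beyond pairs}\label{sec:QPP}

Theorem \ref{th:moments} says that each multiplet contributes the charged moment of its own reduced state. For a shared pair, this state is pure. Its negativity is then half its R\'enyi-$1/2$ mutual information, and Theorem \ref{th:spin} proves the prediction of \cite{AC19} for the negativity of disjoint blocks of the XX chain after the N\'eel and dimer quenches. A larger multiplet can be split among $A_1$, $A_2$ and $B$, and its reduced state is then mixed.

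As an example, consider the tight-binding chain with one fermion on every third site. Each triplet consists of one fermion in an equal superposition of the modes $k$ and $k\pm2\pi/3$. The largest velocity difference within a triplet is at least $3$. For $3t>\ell+d$, no triplet therefore lies entirely in $A$. Only triplets with one member in each of $A_1$, $A_2$ and $B$ contribute to $\cE$ or to the fermionic mutual information $I_{1/2}=S_{1/2}^{A_1}+S_{1/2}^{A_2}-S_{1/2}^A$. They have positive measure, since the velocity differences cover $[0,2\sqrt3]$.

For such a triplet, $\tilde O$ equals $1/3$ in the sectors $q=\pm1$. Its block $q=0$ is unitarily equivalent to $\frac13\big(\begin{smallmatrix}1&\ir\\ \ir&0\end{smallmatrix}\big)$, so that
\begin{equation}
\tilde Z_1(\beta)=\frac{\sqrt5+2\cosh\beta}3 .
\end{equation}
The local states of $A_1$, $A_2$ and $A$ all have the non-zero eigenvalues $1/3$ and $2/3$. Lemma \ref{lem:szego} applies to the entropies as well. For fixed ratios with $3t>\ell+d$, we conclude that
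\begin{equation}
\lim_{\ell\to\infty}\frac{2\cE}{I_{1/2}}=\frac{\log[(2+\sqrt5)/3]}{\log[(1+\sqrt2)/\sqrt3]}\approx1.039 .
\end{equation}
The relation $\cE=I_{1/2}/2$ thus fails at leading order after a homogeneous quench from a product state. This is consistent with \cite{BKL22}, which concerns early times. A different violation, caused by impurities in circuits, was found in \cite{FR26}.

\section{Conclusion}\label{sec:ccl}

We derived the ballistic limit of the charged R\'enyi negativities for all periodic, number-conserving Gaussian quenches, and obtained the formulas conjectured in \cite{PBC22} as a special case. The resolved negativity is a difference of two Legendre transforms. For the N\'eel and dimer quenches it reduces to the known quadratic expression in typical sectors and vanishes at the edge of the populated range. After the dimer quench, its maximum moves away from zero imbalance at late times. For disjoint spin blocks, the total negativity is within $\log2$ of the fermionic one at any size, and the resolved negativity has the same scaling limit.

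Some points are not settled. For odd $n$ and $|\alpha|\geqslant\pi/2$, we proved the conjecture only in the mean over $\alpha$, and only for separated intervals; in the general setting we have just the bound \eqref{eq:limsup}. This restriction does not affect the results on the resolved negativity. We did not estimate the rate of convergence, nor determine $\hat\cE(q)$ in the superexponentially rare sectors outside $I$. It would also be interesting to know whether Eq.~\eqref{eq:spin} extends to Gaussian states with pairing, and whether the displaced maximum survives in interacting integrable chains.

\begin{thebibliography}{99}
\bibitem{CC05} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{VW02} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{SSR17} H. Shapourian, K. Shiozaki and S. Ryu, Phys. Rev. B \textbf{95}, 165101 (2017).
\bibitem{AC19} V. Alba and P. Calabrese, \textit{Quantum information dynamics in multipartite integrable systems}, arXiv:1809.09119.
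\bibitem{BKL22} B. Bertini, K. Klobas and T.-C. Lu, Phys. Rev. Lett. \textbf{129}, 140503 (2022).
\bibitem{MAC21} S. Murciano, V. Alba and P. Calabrese, \textit{Quench dynamics of R\'enyi negativities and the quasiparticle picture}, arXiv:2110.14589.
\bibitem{CGS18} E. Cornfeld, M. Goldstein and E. Sela, Phys. Rev. A \textbf{98}, 032302 (2018).
\bibitem{MBC21} S. Murciano, R. Bonsignori and P. Calabrese, \textit{Symmetry decomposition of negativity of massless free fermions}, arXiv:2102.10054.
\bibitem{PBC22} G. Parez, R. Bonsignori and P. Calabrese, \textit{Dynamics of charge-imbalance-resolved entanglement negativity after a quench in a free-fermion model}, arXiv:2202.05309.
\bibitem{FC08} M. Fagotti and P. Calabrese, Phys. Rev. A \textbf{78}, 010306 (2008).
\bibitem{PB22} G. Parez and R. Bonsignori, \textit{Analytical results for the entanglement dynamics of disjoint blocks in the XY spin chain}, arXiv:2210.03637.
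\bibitem{ACa23} V. Alba and F. Carollo, SciPost Phys. \textbf{15}, 124 (2023).
\bibitem{MCA23} S. Murciano, P. Calabrese and V. Alba, \textit{Symmetry-resolved entanglement in fermionic systems with dissipation}, arXiv:2303.12120.
\bibitem{TRC25} R. Travaglino, C. Rylands and P. Calabrese, \textit{Quench dynamics of negativity Hamiltonians}, arXiv:2506.09561.
\bibitem{BTC18} B. Bertini, E. Tartaglia and P. Calabrese, J. Stat. Mech. (2018) 063104.
\bibitem{BC18} A. Bastianello and P. Calabrese, SciPost Phys. \textbf{5}, 033 (2018).
\bibitem{GJGB23} M. Gibbins, A. Jafarizadeh, A. Gammon-Smith and B. Bertini, \textit{Quench dynamics in lattices above one dimension: the free fermionic case}, arXiv:2310.18227.
\bibitem{CA23} F. Caceffo and V. Alba, \textit{Negative tripartite mutual information after quantum quenches in integrable systems}, arXiv:2305.10245.
\bibitem{GB26} P. Gaudin and C. Berthi\`ere, \textit{Multipartite entanglement structure of crystal quenches}, arXiv:2611.30795.
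\bibitem{CTC15} A. Coser, E. Tonni and P. Calabrese, \textit{Partial transpose of two disjoint blocks in XY spin chains}, arXiv:1503.09114.
\bibitem{EZ15} V. Eisler and Z. Zimbor\'as, \textit{On the partial transpose of fermionic Gaussian states}, arXiv:1502.01369.
\bibitem{GS58} U. Grenander and G. Szeg\H{o}, \textit{Toeplitz Forms and Their Applications}, University of California Press (1958).
\bibitem{Hor} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer (1990).
\bibitem{PBC21} G. Parez, R. Bonsignori and P. Calabrese, \textit{Exact quench dynamics of symmetry resolved entanglement in a free fermion chain}, arXiv:2106.13115.
\bibitem{EEZ18} J. Eisert, V. Eisler and Z. Zimbor\'as, \textit{Entanglement negativity bounds for fermionic Gaussian states}, arXiv:1611.08007.
\bibitem{HHHO05} K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim, Phys. Rev. Lett. \textbf{94}, 200501 (2005).
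\bibitem{FC10} M. Fagotti and P. Calabrese, \textit{Entanglement entropy of two disjoint blocks in XY chains}, arXiv:1003.1110.
\bibitem{SRRC19} H. Shapourian, P. Ruggiero, S. Ryu and P. Calabrese, SciPost Phys. \textbf{7}, 037 (2019).
\bibitem{Tang24} Y.-Y. Tang, \textit{Charge correlator expansion for free fermion negativity}, arXiv:2402.03725.
\bibitem{MG25} R. Matsuda and Z. Gong, \textit{Entanglement negativity in free fermions: twisted characteristic polynomial, universal bounds, and area laws}, arXiv:2507.20947.
\bibitem{BBL09} J. Borcea, P. Br\"and\'en and T. M. Liggett, J. Amer. Math. Soc. \textbf{22}, 521 (2009).
\bibitem{FR26} S. Fraenkel and C. Rylands, \textit{Entanglement and information dynamics in charged dual-unitary circuits with impurities}, arXiv:2611.18435.
\end{thebibliography}

\end{document}
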